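\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tp}{tp}

\title{Density and chromatic number of graphs\\ of bounded separation dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges can an $n$-vertex graph of separation dimension $d$ have? The answer is $n$ times a polylogarithmic factor, whose exponent was known to lie between $\lfloor d/2\rfloor-1$ and $d-3$. We prove the upper bound $O(n(\log n)^{(d-1)/2})$. This determines the exponent to within $1$ in every dimension, and we determine it exactly for $d\le 6$. For bipartite graphs whose parts differ in size by a factor of at least $(\log n)^3$, we find the extremal number up to a constant factor in every dimension. The same results hold for the Zarankiewicz problem for graphs of Ferrers dimension $d$.

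We also construct graphs of separation dimension at most $4$ with arbitrarily large girth and chromatic number. This settles a problem of Alon, Basavaraju, Chandran, Mathew and Rajendraprasad in all the dimensions left open by Scott and Wood. Finally, we answer two questions of Basavaraju, Chandran, Golumbic, Mathew and Rajendraprasad, on boxicity and on a three-dimensional Schnyder theorem.
\end{abstract}

\section{Introduction}

A linear order of the vertices of a graph $G$ \emph{separates} two disjoint edges if both ends of one precede both ends of the other. The \emph{separation dimension} $\pi(G)$ is the least number of linear orders such that any two disjoint edges are separated by one of them. Basavaraju, Chandran, Golumbic, Mathew and Rajendraprasad~\cite{BCGMR} showed that $\pi(G)$ is the boxicity of the line graph of $G$. They asked for the maximum number $\ex_d(n)$ of edges in an $n$-vertex graph with $\pi(G)\le d$.

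Throughout, $d\ge2$ is fixed and
\[
k=\lfloor d/2\rfloor .
\]
Implicit constants depend only on $d$ unless stated otherwise, and $\log$ has base $2$.

\subsection*{Previous results}

Alon, Basavaraju, Chandran, Mathew and Rajendraprasad~\cite{ABCMR} proved that $\ex_d(n)=O(n(\log n)^{d-2})$. They asked whether bounded separation dimension forces bounded average degree, or at least bounded chromatic number. Scott and Wood~\cite{SW} proved both for $d=3$, and left both open for every $d\ge4$. Tomon and Zakharov~\cite{TZ}, using a construction of Basit, Chernikov, Starchenko, Tao and Tran~\cite{BCSTT}, showed that the average degree is unbounded for $d=4$. Their graphs are bipartite, so the colouring question remained open.

The best previous bounds for $d\ge3$ are
\begin{equation}\label{eq:old}
\Omega\Bigl(n\Bigl(\frac{\log n}{\log\log n}\Bigr)^{k-1}\Bigr)\le \ex_d(n)\le O\bigl(n(\log n)^{d-3}\bigr).
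\end{equation}
The upper bound is due to Scott and Wood~\cite{SW}. The lower bound is due to Tomon~\cite{Tomon} and uses a construction of Chazelle~\cite{Chazelle}.

The same gap occurs in a basic geometric Zarankiewicz problem. A bipartite graph with parts $A,B$ has \emph{Ferrers dimension} at most $d$ if there are $d$ linear orders of $A\cup B$ such that $a\in A$ and $b\in B$ are adjacent exactly when $a$ precedes $b$ in all of them. These are the incidence graphs of points and translates of an orthant in $\R^d$. For $t\ge2$, let $z_d(n,m;t)$ be the maximum number of edges of such a graph with $|A|=n$, $|B|=m$ and no $K_{t,t}$. Chalermsook, Orgo and Zarsav~\cite{COZ} proved $z_d(n,n;t)=O(tn(\log n)^{d-3})$ for $d\ge3$, while Chazelle's construction gives the lower bound in~\eqref{eq:old}. Chan and Har-Peled~\cite{CH} proved a matching upper bound for points and boxes in $\R^k$. That is the special case in which the $2k$ orders form $k$ opposite pairs on $A$.

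\subsection*{New results}

We show that the true exponent is $d/2-O(1)$.

\begin{theorem}\label{thm:general}
For every $d\ge2$,
\[
\ex_d(n)=O\bigl(n(\log n)^{(d-1)/2}\bigr).
\]
If $d\le6$, then $\ex_d(n)=O\bigl(n(\log n)^{k-1}\bigr)$.
\end{theorem}

The exponents of $\log n$ compare as follows.
\begin{center}
\begin{tabular}{l|cccccc|c}
$d$ & 5&6&7&8&9&10& larger $d$\\ \hline
previous upper bound &2&3&4&5&6&7&$d-3$\\
Theorem~\ref{thm:general} &1&2&3&$7/2$&4&$9/2$&$(d-1)/2$\\
lower bound &1&2&2&3&3&4&$\lfloor d/2\rfloor-1$
\end{tabular}
\end{center}
For $d\ge7$ we do not determine the exponent exactly. A gap of $1/2$ remains for even $d$, and a gap of $1$ for odd $d$. For slightly unbalanced bipartite graphs, however, we close the gap completely, including the $\log\log n$ factors. Let $\ex_d(n,m)$ be the maximum number of edges of a bipartite graph $G$ with parts of sizes $n,m$ and $\pi(G)\le d$.

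\begin{theorem}\label{thm:unbalanced}
For every $d\ge2$, all large $n$ and all $1\le m\le n/(\log n)^3$,
\[
\ex_d(n,m)=\Theta\Bigl(n\Bigl(\frac{\log n}{\log (n/m)}\Bigr)^{k-1}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:zar}
For all $d,t\ge2$ we have $z_d(n,n;t)=O\bigl(tn(\log n)^{(d-1)/2}\bigr)$. For $d\le6$ the exponent can be replaced by $k-1$. For large $n$ and $1\le m\le n/(\log n)^3$,
\[
z_d(n,m;t)=O\Bigl(tn\Bigl(\frac{\log n}{\log (n/m)}\Bigr)^{k-1}\Bigr),
\]
and this last bound is tight up to a constant factor for each fixed $t$.
\end{theorem}

By taking a random bipartition, it follows that a $K_{t,t}$-free comparability graph of an $n$-element poset of dimension $d$ has $O(tn(\log n)^{(d-1)/2})$ edges.

Next we settle the colouring question. By the theorem of Scott and Wood, the number $4$ below is best possible.

\begin{theorem}\label{thm:chi}
For all $c$ and $g$ there is a graph $G$ with $\pi(G)\le4$, chromatic number at least $c$, and girth at least $g$.
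\end{theorem}

Two further questions were posed in~\cite{BCGMR}. The first is whether the boxicity of $G$ is bounded by a function of $\pi(G)$. Here \emph{boxicity} is the least $b$ such that $G$ is an intersection graph of axis-parallel boxes in $\R^b$. The second asks for a three-dimensional version of Schnyder's theorem. Let $\sigma(G)$ be the least $r$ for which there are $r$ planes and a placement of $V(G)$ in $\R^3$ such that any two disjoint edges are strictly separated by a translate of one of the planes. Is $\sigma(G)$ bounded by a function of $\pi(G)$? Both answers are negative already in dimension $4$.

\begin{theorem}\label{thm:questions}
Let $d\ge4$. For every large $n$ there are $n$-vertex graphs $G_1,G_2$ of separation dimension at most $d$ such that
\begin{enumerate}
\item[(a)] $G_1$ has boxicity $\Omega\bigl((\log n/\log\log n)^{k-1}\bigr)$;
\item[(b)] $\sigma(G_2)=\Omega\bigl((\log n/\log\log n)^{(k-1)/2}\bigr)$.
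\end{enumerate}
\end{theorem}

\subsection*{The idea of the upper bound}

The earlier upper bounds use divide and conquer, which pays one logarithm per coordinate. We instead record the logarithms of the $d$ side lengths of each edge. Suppose that degrees are about $D$. A star on each side of a bipartite graph then gives two families $X,Y$ of about $D$ vectors in a $d$-dimensional grid of side $O(\log n)$.

After a cleaning step, there are two cases. If one family contains a repeated vector, then half of the coordinates can be ignored, and $D=O((\log n)^{k-1})$. Otherwise all the sums $x+y$ lie on different diagonal lines, and $D^2=O((\log n)^{d-1})$.

\section{From a graph to two stars}

We treat separation dimension and Ferrers dimension together. A \emph{configuration} consists of disjoint sets $A,B$, of $d$ linear orders of $A\cup B$, and of a set $E$ of edges $ab$ with $a\in A$ and $b\in B$. We require that, for each edge $ab$, the vertex $a$ precedes $b$ in every order. Not every such pair needs to be an edge.

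Put $N=|A|+|B|$. We write $v_i\in\{1,\dots,N\}$ for the position of $v$ in the $i$th order, and $a<b$ if $a_i<b_i$ for all $i$.

An edge $ab$ is \emph{$t$-central} if there are $t$ neighbours $a'\ne a$ of $b$ and $t$ neighbours $b'\neq b$ of $a$ such that $a'<b'$ for all $t^2$ pairs. A configuration is \emph{$t$-thin} if it has no $t$-central edge.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item[(i)] The edges of a bipartite graph with parts $A,B$ and separation dimension at most $d$ can be partitioned into at most $2^d$ configurations on $A,B$, each of which is $1$-thin.
\item[(ii)] A $K_{t,t}$-free graph of Ferrers dimension at most $d$ is a $t$-thin configuration.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Classify the edges $ab$ by the set of orders in which $b$ precedes $a$. For each class, reverse these orders. This turns the class into a configuration, and its disjoint edges are still separated. Suppose that $ab$ is $1$-central, with witnesses $a',b'$. Then both $a,a'$ precede both $b,b'$ in every order. So the disjoint edges $ab'$ and $a'b$ are never separated, a contradiction.

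(ii) The witnesses of a $t$-central edge would span a $K_{t,t}$.
\end{proof}

The following notion describes the edges at a single vertex. An \emph{$M$-levelled set} is a finite set $X$ with linear orders $<_1,\dots,<_d$ and a map
\[
c=(c_1,\dots,c_d):X\to\{0,\dots,M-1\}^d
\]
such that $c_i$ is nondecreasing along $<_i$. For distinct $x,x'\in X$, the \emph{type} $\tp(x,x')\in\{-1,0,1\}^d$ is defined by
\[
\tp_i(x,x')=\begin{cases}
\phantom{-}1&\text{if } x<_i x',\\
\phantom{-}0&\text{if } x'<_i x \text{ and } c_i(x')=c_i(x),\\
-1&\text{if } c_i(x')<c_i(x).
\end{cases}
\]
In particular,
\begin{equation}\label{eq:sign}
\tp_i(x,x')\ge \operatorname{sign}\bigl(c_i(x')-c_i(x)\bigr).
\end{equation}
Two levelled sets $X,Y$ are \emph{incompatible} if $\tp(x,x')+\tp(y,y')$ has a negative entry for all distinct $x,x'\in X$ and all distinct $y,y'\in Y$.

The cleaning step in the next proof is in the spirit of F\"uredi's homogenisation lemma~\cite{Furedi} and of the homogeneous representations in~\cite{SW}.

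\begin{lemma}\label{lem:stars}
There is a constant $C=C(d)$ with the following property. Consider a $t$-thin configuration with $|A|=n$, $|B|=m$ and $E\neq\emptyset$. Let $\beta\ge2$ be real, and put
\begin{equation}\label{eq:ML}
M=\lfloor\beta\ln N\rfloor+1,\qquad L=\lfloor\log_\beta N\rfloor+1.
\end{equation}
Then there are an $M$-levelled set $X$ and an $L$-levelled set $Y$ that are incompatible and satisfy
\[
|E|\le Ctm\,|X|\qquad\text{and}\qquad |E|\le Ctn\,|Y|.
\]
\end{lemma}

\begin{proof}
For an edge $e=ab$, let $\lambda_i(e)=b_i-a_i\in[1,N]$. Edges with a common end have different values of $\lambda_i$. Thus $\lambda_1,\dots,\lambda_d$ define $d$ linear orders on the edges at any vertex. We make these edges into a levelled set by putting
\[
c_i(e)=\lfloor\log_\beta\lambda_i(e)\rfloor\ \text{ at vertices of }A,\qquad
c_i(e)=\lfloor\beta\ln\lambda_i(e)\rfloor\ \text{ at vertices of }B.
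\]
Two distinct edges share at most one end, so each ordered pair of adjacent edges now has a well-defined type.

Let $e=ab$, $f=ab'$ and $g=a'b$ be distinct edges. We claim that
\begin{equation}\label{eq:path}
\tp(e,f)+\tp(e,g)\ge0\ \text{ in every coordinate}\quad\Longrightarrow\quad a'<b'.
\end{equation}
Indeed,
\[
b'_i-a'_i=\lambda_i(f)+\lambda_i(g)-\lambda_i(e).
\]
If one of the two types has $i$th entry $1$, this is positive. Otherwise both entries are $0$. Then $\lambda_i(f)>\lambda_i(e)/\beta$ and $\lambda_i(g)>\exp(-1/\beta)\lambda_i(e)\ge(1-1/\beta)\lambda_i(e)$, so it is again positive. This proves~\eqref{eq:path}.

Let $K=3^d$. For $e\in E$, let $T_A(e)$ be the set of types that occur as $\tp(e,f)$ for at least $t$ edges $f\in E$ sharing the $A$-end of $e$. Define $T_B(e)$ in the same way. Choose $E'\subseteq E$ with $|E'|\ge4^{-K}|E|$ on which the pair $(T_A(e),T_B(e))$ has a constant value $(T_A,T_B)$.

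The sum of any member of $T_A$ and any member of $T_B$ has a negative entry. Otherwise, by~\eqref{eq:path}, every edge of $E'$ would be $t$-central in $E$.

Some vertex of $A$ lies on at least $|E'|/n$ edges of $E'$. On these edges form a digraph, with an arc $e\to f$ whenever $\tp(e,f)\notin T_A$. Every out-degree is at most $K(t-1)$. The underlying graph is therefore $2K(t-1)$-degenerate, and it has an independent set $Y$ of size at least $|E'|/(2Ktn)$. All types of ordered pairs in $Y$ belong to $T_A$.

In the same way, some vertex of $B$ has a set $X$ of at least $|E'|/(2Ktm)$ incident edges in which all types belong to $T_B$. The sets $X,Y$ are incompatible, and the lemma holds with $C=2K4^K$.
\end{proof}

\section{Incompatible sets are small}

The grid $\{0,\dots,M-1\}^j$ meets at most $jM^{j-1}$ lines parallel to $(1,\dots,1)$. This is because each such line that meets the grid contains a grid point with a zero coordinate. We call these lines \emph{diagonals}.

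\begin{lemma}\label{lem:key}
Let $X$ be $M$-levelled and $Y$ be $L$-levelled, and suppose that they are incompatible. Then
\[
|Y|\le kL^{k-1}\qquad\text{or}\qquad |X|\le kM^{k-1}\qquad\text{or}\qquad |X|\,|Y|\le d(M+L)^{d-1}.
\]
\end{lemma}

\begin{proof}
Suppose that all three inequalities fail. In particular, $|X|,|Y|\ge2$.

We first show that $c$ is injective on $X$. Suppose that $c(x)=c(x')$ with $x\ne x'$. The entries of $\tp(x,x')$ are all $0$ or $1$, and exchanging $x$ and $x'$ exchanges these two values. So we may assume that at most $k$ entries are $0$. Let $P$ be a set of $k$ coordinates containing all the zero entries.

Project $c(Y)$ to the coordinates in $P$. Since $|Y|>kL^{k-1}$, two distinct elements of $Y$ land on the same diagonal. Name them $y,y'$ so that $c_i(y')\ge c_i(y)$ for all $i\in P$. On $P$, both $\tp(x,x')$ and $\tp(y,y')$ are nonnegative. Outside $P$, every entry of $\tp(x,x')$ is $1$. Hence the sum of the two types is nonnegative, a contradiction. So $c$ is injective on $X$. By symmetry it is injective on $Y$.

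Now consider the map $(x,y)\mapsto c(x)+c(y)$ from $X\times Y$ to $\{0,\dots,M+L-1\}^d$. Since $|X||Y|>d(M+L)^{d-1}$, there are distinct pairs $(x,y),(x',y')$ and an integer $h\ge0$ such that
\[
u+v=(h,\dots,h),\qquad\text{where } u=c(x')-c(x),\quad v=c(y')-c(y).
\]

Suppose that $x\ne x'$ and $y\ne y'$. In every coordinate, either one of $u_i,v_i$ is positive or both are zero. By~\eqref{eq:sign}, $\tp(x,x')+\tp(y,y')$ is nonnegative, a contradiction.

Suppose that $y=y'$. Then $x\ne x'$ and $u=(h,\dots,h)$, so $h>0$ by injectivity. Thus $\tp(x,x')=(1,\dots,1)$. Its sum with the type of any two distinct elements of $Y$ is nonnegative, again a contradiction. The case $x=x'$ is symmetric.
\end{proof}

In low dimensions the third alternative can be removed.

\begin{lemma}\label{lem:small}
Let $2\le d\le6$. If $X,Y$ are incompatible $M$-levelled sets, then $\min(|X|,|Y|)\le2M^{k-1}$.
\end{lemma}

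\begin{proof}
Say that two distinct elements are \emph{tied} in coordinate $i$ if they have the same value of $c_i$. We begin with an observation.
\begin{quote}
$(*)$ Given a pair from $X$ and a pair from $Y$, there are at least four coordinates in which they are not both tied.
\end{quote}
Indeed, there are four ways to order the two pairs. For each of them, some coordinate has a negative type sum. In that coordinate both pairs decrease, and they are not both tied. In any given coordinate, both pairs decrease for exactly one of the four orderings. So these four coordinates are distinct.

For $d\le3$, observation $(*)$ gives $\min(|X|,|Y|)\le1$. For $d=4$ it gives $\min(|X|,|Y|)\le M$, since a larger set contains a pair tied in the first coordinate.

Let $d=5$, and suppose that $|X|,|Y|>2M$. A pair of distinct elements splits the five coordinates into two sides, according to which element comes first. By the argument for $(*)$, each side of a split from $X$ meets each side of a split from $Y$. Hence every split has sides of sizes $2$ and $3$. Let $F_X$ be the graph on $\{1,\dots,5\}$ whose edges are the two-element sides of the splits from $X$, and define $F_Y$ similarly. Both graphs have an edge. Every edge of $F_X$ meets every edge of $F_Y$ in exactly one vertex.

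Call a two-element set $\{i,j\}$ \emph{$X$-monotone} if $<_i$ and $<_j$ are equal or opposite on $X$. Equivalently, $|\{i,j\}\cap e|$ has the same parity for all edges $e$ of $F_X$. We claim that some two-element set is both $X$-monotone and $Y$-monotone.

If an edge of $F_X$ is disjoint from all other edges of $F_X$, then it is such a set. The same holds for $F_Y$. So assume that neither graph has an isolated edge. After relabelling, $F_X$ contains $12$ and $13$. Then $F_Y\subseteq\{14,15,23\}$, which forces $F_Y=\{14,15\}$. In turn $F_X\subseteq\{12,13,45\}$, which forces $F_X=\{12,13\}$. Now $\{2,3\}$ is monotone for both sets, and the claim is proved.

Let $\{i,j\}$ be given by the claim. As we scan $X$ along $<_i$, each of $c_i$ and $c_j$ changes at most $M-1$ times. So $(c_i,c_j)$ takes at most $2M-1$ values on $X$, and $X$ contains a pair tied in both $i$ and $j$. So does $Y$. This contradicts $(*)$.

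Finally, let $d=6$. Choose $X'\subseteq X$ and $Y'\subseteq Y$ on each of which $c_6$ is constant, with $|X'|\ge|X|/M$ and $|Y'|\ge|Y|/M$. The sixth entries of their types are nonnegative. They therefore remain incompatible when the sixth coordinate is deleted, and the case $d=5$ gives $\min(|X|,|Y|)\le2M^2$.
\end{proof}

\section{The upper bounds}

\begin{proposition}\label{prop:main}
Consider a $t$-thin configuration with $|A|=n$ and $|B|=m$. Let $\beta\ge2$, and define $M,L$ by~\eqref{eq:ML}. Then
\begin{equation}\label{eq:main}
|E|=O\Bigl(t\bigl(nL^{k-1}+mM^{k-1}+\sqrt{nm}\,M^{(d-1)/2}\bigr)\Bigr).
\end{equation}
If $d\le6$, then also $|E|=O(tN(\log N)^{k-1})$.
\end{proposition}

\begin{proof}
We may assume that $E\ne\emptyset$. Take $X,Y$ from Lemma~\ref{lem:stars}, and note that $L\le M$. The number $|E|/(Ct)$ is at most each of
\[
n|Y|,\qquad m|X|,\qquad \sqrt{nm\,|X||Y|}.
\]
So Lemma~\ref{lem:key} gives~\eqref{eq:main}. For $d\le6$, take $\beta=2$, regard both sets as $M$-levelled, and apply Lemma~\ref{lem:small}.
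\end{proof}

Every graph has a bipartite subgraph with at least half of its edges, and separation dimension does not increase under taking subgraphs. Hence Lemma~\ref{lem:reduce} and Proposition~\ref{prop:main} with $\beta=2$ prove Theorem~\ref{thm:general}. They also prove the bounds on $z_d(n,n;t)$ in Theorem~\ref{thm:zar}.

For the unbalanced bounds, put
\[
\rho=\frac nm\ge(\log n)^3,\qquad R=\frac{\log n}{\log\rho}\ge1,\qquad \beta=2\rho^{1/(6d)}.
\]
Then $L=O(R)$ and $M=O(\beta\log n)$. The first term in~\eqref{eq:main} is $nL^{k-1}=O(nR^{k-1})$. The second term is at most the third. To estimate the third, note that $\beta^{(d-1)/2}=O(\rho^{1/12})$ and
\[
(\log n)^{(d-1)/2}\le(\log n)^k\le\rho^{1/3}(R\log\rho)^{k-1}.
\]
Since $\sqrt{nm}=n\rho^{-1/2}$, we obtain
\[
\sqrt{nm}\,M^{(d-1)/2}=O\bigl(nR^{k-1}\rho^{-1/12}(\log\rho)^{k-1}\bigr)=O(nR^{k-1}).
\]
Thus $|E|=O(tnR^{k-1})$. With Lemma~\ref{lem:reduce}, this proves the remaining upper bounds in Theorems~\ref{thm:unbalanced} and~\ref{thm:zar}.

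\section{The matching lower bound}\label{sec:lower}

We use Chazelle's point--box construction~\cite{Chazelle}, written with polynomials in the manner of Faure~\cite{Faure}. We give the details because we need the full range of parameters.

Let $q\ge k$ be prime, let $h\ge0$, and fix distinct $\alpha_1,\dots,\alpha_k\in\F_q$. Call a polynomial $\prod_{i=1}^k(z-\alpha_i)^{j_i}$ a \emph{modulus} if $j_i\ge0$ and $j_1+\dots+j_k=h$. The number of moduli is
\[
D=\binom{h+k-1}{k-1},\qquad\text{so that}\qquad \frac{(h+1)^{k-1}}{(k-1)!}\le D\le(h+1)^{k-1}.
\]
Let $A$ be the set of polynomials over $\F_q$ of degree at most $h$. Let $B$ be the set of pairs consisting of a modulus and a residue class modulo it. The bipartite graph $H(q,h)$ joins each polynomial to the classes that contain it. Then $|A|=q^{h+1}$, $|B|=Dq^h$, and every vertex of $A$ has degree $D$.

\begin{lemma}\label{lem:H}
Every disjoint union of copies of $H(q,h)$ and isolated vertices is $K_{2,2}$-free. It has Ferrers dimension and separation dimension at most $2k$.
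\end{lemma}

\begin{proof}
Different classes with the same modulus are disjoint. The least common multiple of two different moduli has degree greater than $h$, so it divides no nonzero difference of two members of $A$. Hence there is no $K_{2,2}$.

For each $i\le k$, expand the members of $A$ in powers of $z-\alpha_i$. Order them lexicographically by their coefficients, starting with the constant term. For a disjoint union, concatenate the orders of the copies. Let $x_i(a)$ be the position of $a$ in the resulting order.

Within a copy, each residue class modulo $(z-\alpha_i)^j$ is an interval in the $i$th order. By the Chinese remainder theorem, the neighbourhood of each $b\in B$ has the form
\[
\{a: l_i\le x_i(a)\le r_i\text{ for all }i\}
\]
with integers $l_i,r_i$. Assign to $a$ the $2k$ coordinates $x_i(a),-x_i(a)$, and to $b$ the corresponding coordinates $r_i+\frac12,-l_i+\frac12$. Sort by each coordinate, breaking ties arbitrarily. Place any isolated vertices of $B$ first and any isolated vertices of $A$ last. These $2k$ orders show that the Ferrers dimension is at most $2k$.

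As observed in~\cite{TZ}, the same orders separate all pairs of disjoint edges. Indeed, if disjoint edges $ab,a'b'$ are never separated, then $a<b'$ and $a'<b$, which gives a $K_{2,2}$.
\end{proof}

Let $\rho$ and $R$ be as in the previous section. Put $Q=\lceil k\rho(\log n)^{k-1}\rceil$, and choose a prime $q$ with $Q\le q\le2Q$. Since $\log n\le\rho$, we have $\log q=\Theta(\log\rho)$.

If $q>n$, then $R=O(1)$, and a star with $n$ edges gives the required lower bound. Otherwise let $h+1=\lfloor\log n/\log q\rfloor$. Then $D=\Theta(R^{k-1})$ and $D\le(\log n)^{k-1}$. Take $\lfloor n/q^{h+1}\rfloor$ disjoint copies of $H(q,h)$. The first part has between $n/2$ and $n$ vertices, and the second has at most $nD/q\le m$ vertices. There are at least $nD/2=\Omega(nR^{k-1})$ edges. Adding isolated vertices and applying Lemma~\ref{lem:H} completes the proofs of Theorems~\ref{thm:unbalanced} and~\ref{thm:zar}. \qed

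\section{Large girth and chromatic number in dimension four}

We realise Tutte's construction~\cite{Descartes} with four orders. The idea of carrying out Tutte's construction geometrically by means of the sparse Gallai theorem is due to Davies~\cite{Davies}. A \emph{homothety} is a map $x\mapsto\mu x+w$ with $\mu>0$.

\begin{theorem}[Pr\"omel and Voigt~\cite{PV}; see also~\cite{Davies}]\label{thm:PV}
Let $S\subset\R^2$ be finite with $|S|\ge3$, and let $c,g$ be positive integers. There are a finite set $T\subset\R^2$ and homotheties $h_1,\dots,h_s$ with $h_j(S)\subseteq T$ such that the following hold. Every $c$-colouring of $T$ makes some $h_j(S)$ monochromatic. The incidence graph between $T$ and the sets $h_1(S),\dots,h_s(S)$ has girth at least $g$.
\end{theorem}

The main point is to find a stronger hypothesis that survives induction. Call a pair of maps $\varphi,\psi:V(G)\to\R^2$ \emph{good} if $\varphi$ is injective and the following hold.
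\begin{enumerate}
\item[(G1)] Any two disjoint edges are strictly separated in one of the coordinates $\varphi_1,\varphi_2,\psi_1,\psi_2$.
\item[(G2)] For every edge $xy$ and every vertex $v\notin\{x,y\}$, either $\varphi(v)$ lies outside the closed axis-parallel rectangle spanned by $\varphi(x)$ and $\varphi(y)$, or $\psi_i(v)>\max(\psi_i(x),\psi_i(y))$ for some $i\in\{1,2\}$.
\end{enumerate}
Condition (G1) implies that $\pi(G)\le4$. Goodness is preserved when we apply a homothety to $\varphi$ or to $\psi$.

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Fix $g$. By induction on $c$, we construct a graph with at least three vertices, girth at least $g$, chromatic number at least $c$, and a good pair. For $c=1$, take three isolated vertices.

Let $G,\varphi,\psi$ be given for $c$. We may assume that $\psi(V(G))\subset(0,1)^2$. Apply Theorem~\ref{thm:PV} to $S=\varphi(V(G))$. The graph $G'$ consists of the independent set $T$ and disjoint copies $G_1,\dots,G_s$ of $G$. Write $v_j$ for the copy of $v$ in $G_j$. Join $v_j$ to the point $h_j(\varphi(v))\in T$, and call these new edges \emph{links}.

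\emph{Chromatic number and girth.} In a proper $c$-colouring of $G'$, some $h_j(S)$ would be monochromatic. Then $G_j$ would use at most $c-1$ colours, which is impossible. Hence $\chi(G')\ge c+1$.

Consider a cycle of $G'$ that is not contained in one copy. Contract each copy to a single vertex. The links of the cycle become a nonempty closed trail in the incidence graph of Theorem~\ref{thm:PV}. Such a trail has at least $g$ edges. So $G'$ has girth at least $g$.

\emph{The new maps.} For a sufficiently small $\varepsilon>0$, define
\begin{align*}
\varphi'(w)&=w, & \psi'(w)&=(s+1,\,s+1) &&(w\in T),\\
\varphi'(v_j)&=h_j(\varphi(v))+\varepsilon\,(j,\,s+1-j), & \psi'(v_j)&=\psi(v)+(j,\,-j).
\end{align*}
We take $\varepsilon$ so small that the squares $Q_w=w+[0,\varepsilon s]^2$, for $w\in T$, are pairwise disjoint. The square $Q_w$ contains the $\varphi'$-images of $w$ and of its neighbours, and of no other vertex. Distinct neighbours of $w$ belong to distinct copies, so $\varphi'$ is injective. The pair $\varphi',\psi'$ is good on each copy. We also have the following property.
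\begin{quote}
$(\dagger)$ In both coordinates of $\psi'$, the set $T$ lies above all the copies. If $j\ne l$, then in one coordinate of $\psi'$ all of $G_j$ lies above all of $G_l$.
\end{quote}

\emph{Condition (G1).} Two disjoint edges in the same copy are separated by induction. Edges in different copies are separated by $(\dagger)$. Two disjoint links have their $\varphi'$-images in disjoint squares, so a coordinate of $\varphi'$ separates them.

It remains to consider a link $v_jw$ and a disjoint edge $x_ly_l$ of a copy. If $l\ne j$, they are separated by $(\dagger)$. If $l=j$, apply (G2) to $v$ and $xy$ in $G$.
\begin{itemize}
\item If $\psi_i(v)>\max(\psi_i(x),\psi_i(y))$, then both $v_j$ and $w$ lie above $x_j$ and $y_j$ in $\psi'_i$.
\item Otherwise some coordinate $\varphi_i$ strictly separates $v$ from $\{x,y\}$. Then $\varphi'_i$ separates $v_j$ from $\{x_j,y_j\}$ by a gap that does not depend on $\varepsilon$. Since $|\varphi'_i(w)-\varphi'_i(v_j)|\le\varepsilon s$, it separates the two edges when $\varepsilon$ is small.
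\end{itemize}

\emph{Condition (G2).} For an edge of a copy and a vertex of the same copy, it holds by induction. For an edge of a copy and any other vertex, it follows from $(\dagger)$.

Now consider a link $v_jw$. Its rectangle is
\[
w+[0,\varepsilon j]\times[0,\varepsilon(s+1-j)]\subseteq Q_w.
\]
Every other vertex mapped into $Q_w$ has image $w+\varepsilon(l,s+1-l)$ with $l\ne j$. This point lies outside the rectangle: in the first coordinate if $l>j$, and in the second if $l<j$.

Thus $\varphi',\psi'$ is good, and the induction is complete.
\end{proof}

\section{Boxicity and separating planes}

In this section $k\ge2$. Let $h$ be large, let $q$ be a prime with $h^{2k}\le q\le2h^{2k}$, and let $H=H(q,h)$ be the graph of Section~\ref{sec:lower}. It has $2^{\Theta(h\log h)}$ vertices, and $|B|\le|A|$. Given a large $n$, we can therefore choose $h=\Theta(\log n/\log\log n)$ so that $H$ has at most $n$ vertices. Then
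\[
D=\Theta\bigl((\log n/\log\log n)^{k-1}\bigr).
\]
Every subgraph of $H$ has separation dimension at most $d$. Adding isolated vertices preserves this, and it decreases neither boxicity nor $\sigma$. So it suffices to find a subgraph of $H$ with boxicity $\Omega(D)$, and to show that $\sigma(H)=\Omega(\sqrt D)$.

\begin{proof}[Proof of Theorem~\ref{thm:questions}(a)]
Delete exactly one edge at each vertex of $A$. This can be done in $D^{|A|}$ ways. Suppose that all the resulting graphs have boxicity at most $b=\lfloor D/4\rfloor$, and fix a box representation of each in $\R^b$.

On each axis, record two orders of $B$: by left endpoints and by right endpoints, with ties broken arbitrarily. There are at most $|B|^{2b|B|}$ possible records.

Let $ay$ be the edge deleted at $a\in A$. On some axis, the interval of $y$ is disjoint from the interval of $a$. The intervals of all other members of $N_H(a)$ meet the interval of $a$. Among the vertices of $N_H(a)$, therefore, $y$ is either first by right endpoint or last by left endpoint on this axis. So a given record allows at most $2b$ choices of $y$ for each $a$. Hence
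\[
D^{|A|}\le|B|^{2b|B|}(2b)^{|A|}.
\]
Since $2b\le D/2$, this gives $|A|\le\frac D2|B|\log|B|$. Using $|A|/|B|=q/D$, we obtain
\[
q\le\tfrac12D^2\log|B|=O(h^{2k-1}\log h).
\]
For large $h$ this contradicts $q\ge h^{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:questions}(b)]
We show that every graph $G$ satisfies
\begin{equation}\label{eq:sigma}
|E(G)|=O\bigl((\sigma(G)+1)^2\,|V(G)|\bigr).
\end{equation}
This suffices, because $H$ has $D|A|\ge D|V(H)|/2$ edges.

Let $r=\sigma(G)$. Take a placement of $V(G)$ in $\R^3$ and linear forms $f_1,\dots,f_r$ such that any two disjoint edges are strictly separated by one of the forms. The planes $f_j=0$ and the three coordinate planes cut the unit sphere into convex polygons with $O((r+1)^2)$ sides in total. By triangulating these polygons, we cover $\R^3$ with $O((r+1)^2)$ closed simplicial cones. On each cone, every $f_j$ is either nonnegative or nonpositive.

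Orient each edge arbitrarily, and assign the edge $u\to v$ to a cone containing $v-u$. Fix a cone, and choose linear coordinates in which it is the nonnegative orthant. If $u\to v$ is assigned to this cone and $z$ lies in the box spanned by $u$ and $v$, then $z-u$ and $v-z$ lie in the cone. So $f_j(z)$ lies between $f_j(u)$ and $f_j(v)$ for every $j$.

It follows that two disjoint edges assigned to this cone span disjoint boxes, since otherwise no $f_j$ would strictly separate them. They are therefore separated by one of the three coordinates. Thus the edges assigned to one cone form a graph of separation dimension at most $3$. By the theorem of Scott and Wood, which is the case $d=3$ of Theorem~\ref{thm:general}, there are $O(|V(G)|)$ of them. Summing over the cones proves~\eqref{eq:sigma}.
\end{proof}

\section{Concluding remarks}

\paragraph{Upper bounds for colouring and boxicity.}
By Theorem~\ref{thm:general}, an $n$-vertex graph of separation dimension $d$ has degeneracy, and hence chromatic number, $O((\log n)^{(d-1)/2})$. Adiga, Chandran and Mathew~\cite{ACM} proved that an $s$-degenerate $n$-vertex graph has boxicity $O((s+1)\log n)$. So the boxicity is $O((\log n)^{(d+1)/2})$. Together with Theorem~\ref{thm:questions}(a), this shows that the exponent of $\log n$ in the largest possible boxicity is also $d/2+O(1)$.

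\paragraph{Uniform hypergraphs.}
The extremal question in~\cite{BCGMR} was also asked for hypergraphs. For $r$-uniform hypergraphs with $r\ge3$, no logarithm appears: the answer is $\Theta_{d,r}(n^{r-1})$. The lower bound is given by all the edges through one vertex.

For the upper bound, use the orders to place the vertices in $\{0,\dots,2^h-1\}^d$, where $n\le2^h<2n$. Assign each edge to the smallest product $Q$ of dyadic intervals that contains it. The edge meets both halves of each of these intervals, so two edges assigned to $Q$ are never separated. They therefore intersect pairwise, and there are at most $r|V\cap Q|^{r-1}$ of them.

The boxes of a given shape with shortest side $2^j$ are disjoint, and each contains at most $2^j$ vertices. Together they receive at most $rn2^{j(r-2)}$ edges. There are at most $(h-j+1)^d$ such shapes. Summing over $j\le h$ gives $O_{d,r}(n^{r-1})$.

\paragraph{What remains open.}
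Theorems~\ref{thm:general} and~\ref{thm:unbalanced} suggest that $\ex_d(n)=n(\log n)^{\lfloor d/2\rfloor-1+o(1)}$ for every $d$. By Lemma~\ref{lem:stars}, it would suffice to extend Lemma~\ref{lem:small} to all $d$, with a constant depending on $d$. We do not know whether that extension is true.

\end{document}
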